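\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\TB}{\mathbf{T}_{\mathbf{B}}}
\newcommand{\spaces}{\mathbf{Spaces}}
\newcommand{\alg}[1]{\mathbf{Alg}^{#1}}
\newcommand{\ua}{\underline{\alpha}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Rigidification over Finite Product Sketches\\ by Adjoining Coherent Inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corrigan-Salter, extending work of Badzioch and Bergner, proved that the homotopy algebras over any finite product sketch have the same homotopy category as the strict algebras over some simplicial multi-sorted algebraic theory.

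We give a short proof of this theorem that uses only elementary properties of simplicial sets. For each cone of the sketch we adjoin a homotopy inverse of its comparison map, two homotopies, and one square relating them. The free strict algebra on a homotopy algebra is then built from it by a sequence of objectwise acyclic cofibrations, and the theorem follows.
\end{abstract}

\section{Introduction}

A special $\Gamma$-space \cite{segal} is a functor $X$ from finite pointed sets to spaces for which the maps $X([n])\to X([1])^n$ are weak equivalences. This condition is not a system of equations. One can turn it into one by asking for strict inverses, but then only commutative monoids remain, and most infinite loop spaces are lost. A milder course is to make homotopy inverses, together with the homotopies, part of the structure. We will show that, with one coherence between the homotopies, this leaves the homotopy theory unchanged, and that it does so for every structure defined by conditions of this kind.

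Throughout, a \emph{space} is a simplicial set. A \emph{cone} $\alpha$ in a category $\B$ consists of an object $\alpha_0$ and morphisms $p^\alpha_k\colon\alpha_0\to\alpha_k$ for $1\le k\le n$, where $n\ge 0$. We write $\ua=(\alpha_1,\dots,\alpha_n)$. For a diagram $X\colon\B\to\spaces$ the cone gives a \emph{comparison map}
$$p^X_\alpha\colon X(\alpha_0)\longrightarrow X(\ua):=X(\alpha_1)\times\dots\times X(\alpha_n),$$
whose target is a point if $n=0$.

\begin{definition}
A \emph{finite product sketch} is a small category $\B$ with a set $\kappa$ of cones. A \emph{morphism of sketches} is a functor carrying chosen cones to chosen cones. A diagram $X\colon\B\to\spaces$ is a \emph{homotopy $\B$-algebra} if $p^X_\alpha$ is a weak equivalence for every $\alpha\in\kappa$.
\end{definition}

\begin{example}
Special $\Gamma$-spaces are the homotopy algebras over a sketch. So are the diagrams that send a given set of morphisms to weak equivalences: take one cone with $n=1$ for each of them. Sketches for iterated loop spaces and for actions of loop spaces are described in \cite[\S1]{CS}.
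\end{example}

\begin{definition}
A \emph{simplicial $S$-sorted algebraic theory} is a category $\T$ enriched in spaces whose objects are the finite tuples $(b_1,\dots,b_n)$, $n\ge0$, of elements of the set $S$, with chosen projections making each tuple the enriched product of its entries. Equivalently, it is a simplicial object $[m]\mapsto\T_m$ in ordinary $S$-sorted algebraic theories. A \emph{strict $\T$-algebra} is a simplicial functor $\T\to\spaces$ preserving these products. We write $\alg{\T}$ for the category of strict algebras.
\end{definition}

For both kinds of algebra the morphisms are the natural transformations, the weak equivalences are defined objectwise, and the \emph{homotopy category} is obtained by inverting them.

Badzioch \cite{badziochI} and Bergner \cite{Bergner} showed that when the sketch is itself an algebraic theory, every homotopy algebra is weakly equivalent to a strict one. As $\Gamma$-spaces show, a general sketch has to be changed first. Badzioch \cite{badziochII} did this for one-sorted semi-theories and Corrigan-Salter \cite{CS} for all sketches. Our purpose is to give a simple proof of the latter result, in the following form.

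\begin{theorem}[cf.\ {\cite[Theorem 1.13]{CS}}]
\label{MAIN}
To every finite product sketch $\B$ one can associate, functorially, a simplicial multi-sorted algebraic theory $\TB$ such that strict $\TB$-algebras and homotopy $\B$-algebras have equivalent homotopy categories. The sorts of $\TB$ are the objects of $\B$, and the equivalence is induced by a forgetful functor.
\end{theorem}

The proof in \cite{CS} converts the sketch in two steps into a semi-theory, takes a free simplicial resolution, describes its completion by trees, and uses two filtrations of these trees to obtain a Quillen equivalence with a Bousfield localization. There is also an abstract route. Homotopy algebras form a reflective subcategory of the $\infty$-category of diagrams which is closed under sifted colimits. One can therefore apply a recognition theorem of Rosick\'y \cite[4.15]{rosicky} or Lurie \cite[\S5.5.8]{lurie}, followed by the simplicial form of the Badzioch--Bergner theorem \cite[\S5.5.9]{lurie}. On that route the work lies in the quoted theorems.

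Our proof of Theorem \ref{MAIN} uses no earlier rigidification theorem, no resolution, and no model structure on diagrams or algebras. The theory $\TB$ is not the one constructed in \cite{CS}. It is given by four families of generators and eight equations for each cone.

The two companion results of \cite{CS} also hold with $\TB$. Call a simplicial functor a \emph{weak r-equivalence} if it induces weak equivalences on all mapping spaces and each object of its target is a retract of an object in its image.

\begin{theorem}[cf.\ {\cite[Theorem 1.14]{CS}}]
\label{COMPARE}
Let $G\colon\B\to\B'$ be any morphism of sketches, and let $\T_G\colon\TB\to\T_{\B'}$ be the induced functor.
\begin{itemize}
\item[i)] If $\T_G$ is a weak r-equivalence, then restriction along $G$ is an equivalence between the homotopy categories of homotopy algebras.
\item[ii)] If $G$ is surjective on objects, then restriction along $G$ is such an equivalence exactly when $\T_G$ is a weak equivalence of simplicial categories.
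\end{itemize}
\end{theorem}

\begin{corollary}[cf.\ {\cite[Theorem 3.2]{CS}}]
\label{SORTS}
Let $S$ be a set of objects of $\B$ such that every other object is $\alpha_0$ for some $\alpha\in\kappa$ with $\alpha_1,\dots,\alpha_n\in S$, as happens in an $S$-sorted semi-theory. Then the equivalence of Theorem \ref{MAIN} also holds for the full $S$-sorted subtheory of $\TB$.
\end{corollary}

The ingredients of the proof come from elsewhere. Our coherent inverses are a simplicial version of the half adjoint equivalences of homotopy type theory \cite[\S4.2]{hott}, which go back to the strong homotopy equivalences studied by Vogt \cite{vogt}. Rijke, Shulman and Spitters \cite[\S2.2]{RSS} construct localizations of types by freely adjoining inverses, and Bourke \cite{bourke} treats weak equivalences as algebraic structure. The map $PX\to QX$ of Section \ref{EXT} is a mapping cylinder version of the basic step in Kelly's construction of reflections \cite{kelly}, in the pushout-product form given by Anel and Leena Subramaniam \cite{ALS}.

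The closest model for the argument is Nikolaus's work on algebraic fibrant objects \cite[\S2]{nikolaus}. Section \ref{PF} follows its pattern, with a free algebra construction due to Kelly \cite{kelly} and Garner \cite{garner}. Nikolaus chooses a filler for each lifting problem separately, which in general does not give a finite product theory. The point here is that coherent inverses are operations of such a theory, and that adjoining them to a homotopy algebra does not change its homotopy type at any stage.

\section{Organization of Paper}

In Section \ref{THEORY} we define $\TB$ and state the main lemma. In Section \ref{EXT} we express a strict algebra structure as the solution of one extension problem. Section \ref{PF} proves the lemma and Theorem \ref{MAIN}. Section \ref{PFII}, which is not needed for Theorem \ref{MAIN}, deduces Theorem \ref{COMPARE} and Corollary \ref{SORTS}.

An \emph{acyclic cofibration} of spaces is an injective weak equivalence. For diagrams this term is always meant objectwise. Sections \ref{THEORY}--\ref{PF} use only the following facts from homotopy theory \cite[Chapter I]{goerss}.
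\begin{itemize}
\item[(S1)] Weak equivalences satisfy two-out-of-three, include the simplicial homotopy equivalences, and are closed under finite products.
\item[(S2)] Acyclic cofibrations are closed under coproducts, pushouts and countable composition.
\item[(S3)] If $K\subseteq L$ is any inclusion and $K'\subseteq L'$ is an acyclic cofibration, then the inclusion $(K\times L')\cup(L\times K')\subseteq L\times L'$ is an acyclic cofibration.
\end{itemize}
By (S1), a diagram weakly equivalent to a homotopy algebra is a homotopy algebra.

\section{The Associated Algebraic Theory}
\label{THEORY}

Let $I=\Delta[1]$, and write $0,1\in I_m$ for the degeneracies of its two vertices. In formulas the variables range over simplices of a common dimension.

\begin{definition}
A \emph{coherent inverse} of a map of spaces $p\colon V\to W$ consists of maps
$$r\colon W\to V,\qquad h\colon V\times I\to V,\qquad \ell\colon W\times I\to W,\qquad c\colon V\times I\times I\to W$$
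such that
\begin{align}
h(v,0)&=v, & \ell(w,0)&=w, & c(v,0,t)&=p(v), & c(v,s,0)&=p(v), \label{ZERO}\\
h(v,1)&=rp(v), & \ell(w,1)&=pr(w), & c(v,1,t)&=ph(v,t), & c(v,s,1)&=\ell(p(v),s). \label{ONE}
\end{align}
\end{definition}

Thus $h$ and $\ell$ make $r$ a homotopy inverse of $p$, and $c$ compares the two resulting homotopies from $p$ to $prp$.

Fix a sketch $(\B,\kappa)$. For $m\ge0$ let $(\TB)_m$ be the ordinary algebraic theory whose sorts are the objects of $\B$ and which has the following presentation.
\begin{itemize}
\item[i)] Each morphism of $\B$ is a unary operation. Identities and composites are as in $\B$.
\item[ii)] For each $\alpha\in\kappa$ and $s,t\in I_m$ there are operations
$$r_\alpha\colon\ua\to\alpha_0,\quad h_\alpha(-,t)\colon\alpha_0\to\alpha_0,\quad \ell_\alpha(-,s)\colon\ua\to\ua,\quad c_\alpha(-,s,t)\colon\alpha_0\to\ua,$$
subject to (\ref{ZERO}) and (\ref{ONE}) with $p=(p^\alpha_1,\dots,p^\alpha_n)$.
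\end{itemize}
Here an operation or equation with target $\ua$ stands for its $n$ components. A simplicial operator $I_m\to I_{m'}$ preserves $0$ and $1$. Applying it to $s$ and $t$ therefore sends generators to generators and equations to equations. This makes $\TB$ a simplicial algebraic theory.

A morphism of sketches $G$ also respects the presentations: apply $G$ to the sorts, to the operations in i), and to the subscripts in ii). This defines $\T_G$ and makes $\TB$ functorial in $\B$.

\begin{proposition}
\label{ALGEBRAS}
The category $\alg{\TB}$ is equivalent to the category of diagrams $X\colon\B\to\spaces$ equipped with a coherent inverse of $p^X_\alpha$ for each $\alpha\in\kappa$, and of the maps of diagrams that commute with these inverses.
\end{proposition}

\begin{proof}
A strict algebra is determined up to canonical isomorphism by spaces $X(b)$, $b\in\B$, and an action of $(\TB)_m$ on the sets $X(b)_m$ for each $m$, compatible with simplicial operators. An action is an interpretation of the generators that satisfies the equations, and compatibility can be checked on generators. For the generators in i) these data make $X$ a diagram of spaces. For those in ii) they are simplicial maps $r_\alpha,h_\alpha,\ell_\alpha,c_\alpha$ satisfying (\ref{ZERO}) and (\ref{ONE}). A family of maps of spaces is a morphism of algebras exactly when it commutes with the generators.
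\end{proof}

We identify the two categories, and write $U\colon\alg{\TB}\to\spaces^{\B}$ for the functor that forgets the inverses. By (S1), $U$ takes values in homotopy algebras, and a morphism $f$ of strict algebras is a weak equivalence if and only if $Uf$ is. Theorem \ref{MAIN} will follow formally from the next lemma.

\begin{lemma}
\label{UNIT}
The functor $U$ has a left adjoint $F$. If $X$ is a homotopy $\B$-algebra, then the unit $\eta_X\colon X\to UFX$ is a weak equivalence.
\end{lemma}

We prove this in Section \ref{PF}, after putting the structure of a strict algebra in a more convenient form.

\section{Coherent Inverses as Extensions}
\label{EXT}

For a map $f\colon V\to W$ of spaces or of diagrams, let $M(f)$ be the mapping cylinder, obtained from $(V\times I)\sqcup W$ by identifying $(v,1)$ with $f(v)$. Naturally in $f$, its $m$-simplices are
\begin{equation}
\label{CYL}
M(f)_m=\bigl(V_m\times(I_m\smallsetminus\{1\})\bigr)\sqcup W_m .
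\end{equation}
We regard $V$ as the subobject $V\times\{0\}$ of $M(f)$. The projection $\pi\colon M(f)\to W$ is a simplicial homotopy equivalence, and it restricts to $f$ on $V$.

For $\alpha\in\kappa$, precomposition with the $p^\alpha_k$ defines a map of diagrams of discrete spaces
$$u_\alpha\colon A_\alpha:=\coprod_{k=1}^n\B(\alpha_k,-)\longrightarrow H_\alpha:=\B(\alpha_0,-).$$
For a space $K$ and a diagram $X$ the Yoneda lemma gives natural bijections
\begin{equation}
\label{YONEDA}
\operatorname{Hom}(H_\alpha\times K,X)\cong\operatorname{Hom}(K,X(\alpha_0)),\qquad
\operatorname{Hom}(A_\alpha\times K,X)\cong\operatorname{Hom}(K,X(\ua)).
\end{equation}
Under these, restriction along $u_\alpha$ becomes composition with $p^X_\alpha$. We write $\mathrm{ev}$ for the maps of diagrams corresponding to the identities of $X(\alpha_0)$ and $X(\ua)$.

Define diagrams $PX\subseteq QX$, functorially in $X$, by
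$$QX=\coprod_{\alpha\in\kappa}M(u_\alpha)\times M(p^X_\alpha),\qquad
PX=\coprod_{\alpha\in\kappa}\Bigl(\bigl(A_\alpha\times M(p^X_\alpha)\bigr)\cup\bigl(M(u_\alpha)\times X(\alpha_0)\bigr)\Bigr).$$
Consider the composites
\begin{gather*}
A_\alpha\times M(p^X_\alpha)\xrightarrow{1\times\pi}A_\alpha\times X(\ua)\xrightarrow{\mathrm{ev}}X,\\
M(u_\alpha)\times X(\alpha_0)\xrightarrow{\pi\times1}H_\alpha\times X(\alpha_0)\xrightarrow{\mathrm{ev}}X.
\end{gather*}
On the intersection $A_\alpha\times X(\alpha_0)$ of their domains both correspond to $p^X_\alpha$ under (\ref{YONEDA}). They therefore define a natural map $e\colon PX\to X$.

\begin{lemma}
\label{EXTENSION}
Strict $\TB$-algebra structures on a diagram $X$ correspond bijectively to maps $a_X\colon QX\to X$ that extend $e$. A map of diagrams $f\colon X\to Y$ between strict algebras is a morphism of algebras if and only if $f\circ a_X=a_Y\circ Qf$.
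\end{lemma}

\begin{proof}
Fix a cone, drop it from the notation, and write $p\colon V\to W$ for its comparison map. Let $s$ and $t$ be the cylinder coordinates of $M(u)$ and $M(p)$. Products preserve pushouts in each variable, so $M(u)\times M(p)$ is obtained from the four pieces
$$H\times W,\qquad H\times(V\times I),\qquad (A\times I)\times W,\qquad (A\times I)\times(V\times I)$$
by gluing along $u$ at $s=1$ and along $p$ at $t=1$. By (\ref{YONEDA}), maps from these pieces to $X$ are, in the same order, maps
$$r\colon W\to V,\qquad h\colon V\times I\to V,\qquad\ell\colon W\times I\to W,\qquad c\colon V\times I\times I\to W.$$
The conditions for them to define an extension of $e$ are as follows.
$$
\begin{array}{lll}
\text{Gluing at } t=1: & h(v,1)=rp(v), & c(v,s,1)=\ell(p(v),s).\\[2pt]
\text{Gluing at } s=1: & \ell(w,1)=pr(w), & c(v,1,t)=ph(v,t).\\[2pt]
\text{Agreement with $e$ on } M(u)\times V: & h(v,0)=v, & c(v,s,0)=p(v).\\[2pt]
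\text{Agreement with $e$ on } A\times M(p): & \ell(w,0)=w, & c(v,0,t)=p(v).
\end{array}
$$
These are exactly (\ref{ZERO}) and (\ref{ONE}). By naturality of (\ref{YONEDA}), the equation $f\circ a_X=a_Y\circ Qf$ says on the four pieces that $f$ commutes with $r$, $h$, $\ell$ and $c$.
\end{proof}

\begin{lemma}
\label{PQ}
The functors $P$ and $Q$ have the following properties.
\begin{itemize}
\item[i)] If $Y\subseteq X$, then $QY\subseteq QX$ and $QY\cap PX=PY$.
\item[ii)] If $X$ is the union of $X_0\subseteq X_1\subseteq\cdots$, then $QX$ is the union of the $QX_i$.
\item[iii)] If $X$ is a homotopy algebra, then $PX\subseteq QX$ is an acyclic cofibration.
\end{itemize}
\end{lemma}

\begin{proof}
Finite products preserve inclusions and increasing unions. By (\ref{CYL}) the same holds for $X\mapsto M(p^X_\alpha)$, and hence for $Q$. Formula (\ref{CYL}) also gives $M(p^Y_\alpha)\cap X(\alpha_0)=Y(\alpha_0)$ inside $M(p^X_\alpha)$, so $QY\cap PX=PY$. This proves i) and ii).

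If $p^X_\alpha$ is a weak equivalence, then $X(\alpha_0)\subseteq M(p^X_\alpha)$ is an acyclic cofibration by (S1). For each $b\in\B$ apply (S3) to this inclusion and to $A_\alpha(b)\subseteq M(u_\alpha)(b)$. Taking the coproduct over $\alpha$ gives iii).
\end{proof}

\section{Proof of Lemma \ref{UNIT} and Theorem \ref{MAIN}}
\label{PF}

\begin{proof}[Proof of Lemma \ref{UNIT}]
Let $X$ be a diagram. We adjoin the values of a structure map in stages, keeping at each stage those already defined.

\medskip\noindent\textbf{Construction.}
We define diagrams $X=X_0\subseteq X_1\subseteq\cdots$, subdiagrams $R_i$ with $PX_i\subseteq R_i\subseteq QX_i$, and maps $e_i\colon R_i\to X_i$ extending $e$. Start with $R_0=PX_0$ and $e_0=e$. Given stage $i$, form the pushout
\begin{equation}
\label{PUSHOUT}
\begin{CD}
R_i @>{e_i}>> X_i\\
@VVV @VVV\\
QX_i @>{a_i}>> X_{i+1}.
\end{CD}
\end{equation}
The right vertical map is injective because the left one is. Put
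$$R_{i+1}=QX_i\cup PX_{i+1}\subseteq QX_{i+1}.$$
By Lemma \ref{PQ} i) the two parts meet in $PX_i$, where $a_i$ agrees with $e$. Hence $a_i$ and $e$ glue to a map $e_{i+1}\colon R_{i+1}\to X_{i+1}$, which completes stage $i+1$.

Let $FX=\bigcup_iX_i$, and let $\eta_X$ be the inclusion of $X_0$. Each $a_{i+1}$ extends $a_i$, and each $a_i$ agrees with $e$ on $PX_i$. By Lemma \ref{PQ} i) and ii) the $a_i$ combine to a map $Q(FX)\to FX$ extending $e$. So $FX$ is a strict algebra by Lemma \ref{EXTENSION}.

\medskip\noindent\textbf{Universal property.}
Let $Y$ be a strict algebra and $f_0\colon X\to UY$ a map of diagrams. By Lemma \ref{EXTENSION}, a morphism of algebras $FX\to Y$ extending $f_0$ is a sequence of maps $f_i\colon X_i\to UY$ with
$$f_{i+1}|_{X_i}=f_i,\qquad f_{i+1}\circ a_i=a_Y\circ Qf_i .$$
Suppose $f_0,\dots,f_i$ have been found. By (\ref{PUSHOUT}) there is exactly one such $f_{i+1}$, provided that $f_i\circ e_i$ and $a_Y\circ Qf_i$ agree on $R_i$. On $PX_i$ they agree because $e$ is natural and $a_Y$ extends $e$. On $QX_{i-1}$, for $i\ge1$, they agree because $f_i\circ a_{i-1}=a_Y\circ Qf_{i-1}$. Thus $F$ is left adjoint to $U$, with unit $\eta$.

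\medskip\noindent\textbf{Homotopy type.}
Let $X$ be a homotopy algebra, and assume inductively that $X_0,\dots,X_i$ are homotopy algebras. Consider the inclusions
$$PX_i\subseteq R_i\subseteq QX_i .$$
The first is the identity if $i=0$, and a pushout of $PX_{i-1}\subseteq QX_{i-1}$ otherwise. By Lemma \ref{PQ} iii) and (S2), both the first inclusion and the composite are acyclic cofibrations. By two-out-of-three so is the second inclusion, and hence so is its pushout $X_i\subseteq X_{i+1}$. In particular $X_{i+1}$ is a homotopy algebra, and the induction continues. By (S2) the composite $\eta_X$ is an acyclic cofibration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Since $U$ takes values in homotopy algebras, $F$ and $U$ restrict to an adjunction between homotopy $\B$-algebras and strict $\TB$-algebras. Its unit is a weak equivalence by Lemma \ref{UNIT}. Recall that $U$ preserves and reflects weak equivalences.

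If $f\colon X\to X'$ is a weak equivalence of homotopy algebras, then $UFf\circ\eta_X=\eta_{X'}\circ f$ shows that $Ff$ is a weak equivalence. The identity $U\varepsilon_Y\circ\eta_{UY}=\mathrm{id}$ shows that the counit $\varepsilon_Y\colon FUY\to Y$ is a weak equivalence. Thus $F$ and $U$ pass to the homotopy categories, where $\eta$ and $\varepsilon$ become natural isomorphisms. Functoriality of $\TB$ was shown in Section \ref{THEORY}.
\end{proof}

\section{Proof of Theorem \ref{COMPARE} and Corollary \ref{SORTS}}
\label{PFII}

Both statements follow from Theorem \ref{MAIN} and a standard comparison of theories, versions of which appear in \cite[3.4]{schwede}, \cite[\S8]{rezk} and \cite[\S8]{CS}. We include the usual argument.

A \emph{morphism of theories} $g\colon\T\to\T'$ is a simplicial functor that is given on objects by a map of sorts and preserves the projections. The restriction $g^*\colon\alg{\T'}\to\alg{\T}$ preserves weak equivalences. It has a left adjoint $g_!$, given in each degree $m$ by the corresponding adjoint for $\T_m\to\T'_m$.

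We use three more facts. Weak equivalences of spaces are closed under retracts and filtered colimits. A levelwise weak equivalence of simplicial spaces induces a weak equivalence of diagonals \cite[IV.1.7]{goerss}. Finally, $\alg{\T}$ is a model category with objectwise weak equivalences and fibrations \cite[\S7]{rezk}.

\begin{lemma}
\label{THEORIES}
Consider the following conditions on a morphism of theories $g\colon\T\to\T'$.
\begin{itemize}
\item[a)] Each map $\T(x,y)\to\T'(gx,gy)$ is a weak equivalence.
\item[b)] The functor $g^*$ reflects weak equivalences.
\end{itemize}
If both hold, then $g^*$ induces an equivalence of homotopy categories. Conversely, if $g^*$ induces such an equivalence, then a) holds.
\end{lemma}

\begin{proof}
We have $g_!\T(x,-)=\T'(gx,-)$. So a) says that the unit $X\to g^*g_!X$ is a weak equivalence for the algebras $X=\T(x,-)$, which are the free algebras on finite sorted sets.

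Assume a) and b). By passage to filtered colimits and then to diagonals, the unit is a weak equivalence for the free algebra on any sorted space. For an algebra $X$ let $LX$ be the free algebra on its underlying sorted space, and let $CX$ be the diagonal of the standard resolution $[i]\mapsto L^{i+1}X$. The augmentation $CX\to X$ is a weak equivalence, since the resolution has an extra degeneracy on underlying sorted spaces. As $g_!$ and $g^*$ commute with diagonals, we obtain natural weak equivalences
$$X\longleftarrow CX\longrightarrow g^*g_!CX .$$
By b), $g_!C$ preserves weak equivalences. Taking $X=g^*Y$ and using two-out-of-three and b), we see that the map $g_!Cg^*Y\to Y$ adjoint to the augmentation is a weak equivalence. So $g_!C$ is inverse to $g^*$ on homotopy categories.

Conversely, if $g^*$ induces an equivalence, then the Quillen pair $(g_!,g^*)$ is a Quillen equivalence. Since $g^*$ preserves all weak equivalences, the unit is then a weak equivalence on cofibrant algebras. The algebras $\T(x,-)$ are cofibrant, so a) holds.
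\end{proof}

\begin{proof}[Proof of Theorem \ref{COMPARE}]
By construction $U\circ\T_G^*=G^*\circ U$. By Theorem \ref{MAIN}, therefore, $G^*$ induces an equivalence of homotopy categories if and only if $\T_G^*$ does. A weak r-equivalence satisfies a) by definition, and b) because weak equivalences are closed under retracts. So Lemma \ref{THEORIES} gives i).

If $G$ is surjective on objects, then so is $\T_G$. In that case b) is automatic, and a) says that $\T_G$ is a weak equivalence of simplicial categories. This gives ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{SORTS}]
The inclusion of the full subtheory satisfies a). Suppose that a morphism of strict $\TB$-algebras is a weak equivalence at the sorts in $S$. The comparison maps of its source and target are weak equivalences, so by (S1) and the hypothesis on $S$ it is a weak equivalence at every sort. Thus b) holds, and Lemma \ref{THEORIES} applies.
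\end{proof}

To summarize, every homotopy algebra over a finite product sketch embeds, naturally and by an objectwise weak equivalence, in a diagram whose comparison maps have chosen coherent inverses. Such diagrams are the strict algebras of an explicit simplicial theory, and forgetting the inverses is an equivalence of homotopy categories.

\begin{thebibliography}{99}

\bibitem{ALS}
M.~Anel and C.~Leena Subramaniam.
\newblock Small object arguments, plus-construction, and left-exact localizations.
\newblock arXiv:2004.00731.

\bibitem{badziochI}
B.~Badzioch.
\newblock Algebraic theories in homotopy theory.
\newblock {\em Ann. of Math. (2)}, 155:895--913, 2002.

\bibitem{badziochII}
B.~Badzioch.
\newblock From $\Gamma$-spaces to algebraic theories.
\newblock {\em Trans. Amer. Math. Soc.}, 357:1779--1799, 2005.

\bibitem{Bergner}
J.~E. Bergner.
\newblock Rigidification of algebras over multi-sorted theories.
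\newblock {\em Algebr. Geom. Topol.}, 6:1925--1955, 2006.

\bibitem{bourke}
J.~Bourke.
\newblock Equipping weak equivalences with algebraic structure.
\newblock arXiv:1712.02523.

\bibitem{CS}
B.~R. Corrigan-Salter.
\newblock Rigidification of homotopy algebras over finite product sketches.
\newblock arXiv:1307.6896.

\bibitem{garner}
R.~Garner.
\newblock Understanding the small object argument.
\newblock {\em Appl. Categ. Structures}, 17:247--285, 2009.

\bibitem{goerss}
P.~G. Goerss and J.~F. Jardine.
\newblock {\em Simplicial homotopy theory}.
\newblock Progress in Mathematics 174. Birkh\"auser, 1999.

\bibitem{kelly}
G.~M. Kelly.
\newblock A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on.
\newblock {\em Bull. Austral. Math. Soc.}, 22:1--83, 1980.

\bibitem{lurie}
J.~Lurie.
\newblock {\em Higher topos theory}.
\newblock Annals of Mathematics Studies 170. Princeton University Press, 2009.

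\bibitem{nikolaus}
T.~Nikolaus.
\newblock Algebraic models for higher categories.
\newblock {\em Indag. Math.}, 21:52--75, 2011. arXiv:1003.1342.

\bibitem{rezk}
C.~Rezk.
\newblock Every homotopy theory of simplicial algebras admits a proper model.
\newblock {\em Topology Appl.}, 119:65--94, 2002.

\bibitem{RSS}
E.~Rijke, M.~Shulman and B.~Spitters.
\newblock Modalities in homotopy type theory.
\newblock arXiv:1706.07526.

\bibitem{rosicky}
J.~Rosick\'y.
\newblock On homotopy varieties.
\newblock {\em Adv. Math.}, 214:525--550, 2007. arXiv:math/0509655.

\bibitem{schwede}
S.~Schwede.
\newblock Stable homotopy of algebraic theories.
\newblock {\em Topology}, 40:1--41, 2001.

\bibitem{segal}
G.~Segal.
\newblock Categories and cohomology theories.
\newblock {\em Topology}, 13:293--312, 1974.

\bibitem{hott}
The Univalent Foundations Program.
\newblock {\em Homotopy type theory: univalent foundations of mathematics}.
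\newblock Institute for Advanced Study, 2013.

\bibitem{vogt}
R.~M. Vogt.
\newblock A note on homotopy equivalences.
\newblock {\em Proc. Amer. Math. Soc.}, 32:627--629, 1972.

\end{thebibliography}
\end{document}
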